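\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,enumitem,epigraph}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\wock}{{\omega_1^{\mathrm{ck}}}}
\newcommand{\Tur}{\mathrm{T}}
\newcommand{\hT}{{\wock\mathrm{T}}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\rest}[1]{{\upharpoonright}_{#1}}
\newcommand{\PP}{\mathcal P}
\newcommand{\WW}{\mathcal W}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Weak oracles can be bad, and bad oracles can be almost self-PA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

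\begin{abstract}
Bienvenu, Greenberg and Monin constructed an oracle relative to which there is no universal higher ML-test. We strengthen their theorem in three ways. Such an oracle can preserve $\wock$. It can instead be chosen bad for consistent functionals, and so oracles which are bad for consistent functionals need not higher compute Kleene's~$O$. These results answer both of their closing questions. Finally, there is an oracle~$A$ such that every nonempty higher $A$-effectively closed set contains a sequence whose initial segments $A$ can enumerate with at most $b(k)$ candidates at each length~$k$, where $b$ is any prescribed unbounded nondecreasing hyperarithmetic function. No oracle achieves this with bounded~$b$. All three oracles can be made higher~$\Delta^0_2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\epigraph{``The lord whose oracle is at Delphi neither speaks nor conceals, but gives a sign.''}{Heraclitus, fragment 93}

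A higher computation runs for up to $\wock$ steps, but if it is continuous then it reads only finitely many bits of its oracle. Arguments which identify time with length are therefore unavailable, and some of their conclusions fail for certain oracles. Bienvenu, Greenberg and Monin \cite{BGM21} call these oracles \emph{bad}. Their main theorem gives a higher $\Delta^0_2$ oracle~$A$ such that every nonempty higher $A$-effectively closed set contains a sequence which is not higher $A$-ML-random. In particular, there is no universal higher $A$-ML-test. They also construct oracles which higher compute some set, but not by an everywhere consistent functional. In the other direction, they prove that no oracle is \emph{self-PA}: for every~$A$, some nonempty higher $A$-effectively closed set has no higher $A$-computable element.

All of their bad oracles collapse $\wock$, and they ask whether such strength is unavoidable. Must an oracle which is bad for consistent functionals higher compute~$O$, or even be bad for uniform self-PA \cite[Question~7.1]{BGM21}? Must an oracle with no universal test collapse~$\wock$ \cite[Question~7.2]{BGM21}? As far as we know, these questions have remained open. We answer them in the negative, and we determine how small a list of candidates an oracle can produce for the initial segments of a point in a closed set. We construct the following higher $\Delta^0_2$ oracles~$A$.
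\begin{itemize}
\item An oracle with $\w_1^A=\wock$, such that every nonempty higher $A$-effectively closed set contains a sequence~$X$ for which a partial higher $A$-computable function guesses $X\rest k$ correctly for infinitely many~$k$ (Theorem~\ref{thm:low}). So $A$ has no universal test.
\item An oracle for which these guessing functions can be total (Theorem~\ref{thm:total}). It is bad both for universal tests and for consistent functionals, and it does not higher compute~$O$.
\item An oracle which enumerates $X\rest k$ for \emph{every}~$k$, among at most $b(k)$ candidates, where $b$ is any unbounded nondecreasing hyperarithmetic function (Theorem~\ref{thm:trace}).
\end{itemize}

Each of these has a matching limitation. An oracle which preserves $\wock$ cannot have total guessing functions for all closed sets. The hyperdegrees of oracles of the second kind are exactly those above~$O$. In the third result, no bounded~$b$ is possible. Further, the join of any $\Pi^1_1$-random sequence with a sufficiently generic one computes an oracle of the first kind, whereas nothing which is hyperarithmetic in just one of the two is bad for universal tests (Proposition~\ref{prop:good}). We do not know whether the first and third results hold of a single oracle.

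The constructions in \cite{BGM21} approximate the oracle through $\wock$ stages, inside a tree of ``treesh-bones''. We keep the idea behind their fish-bone, which is explained in Section~\ref{sec:motivation}, but dispense with the approximation. A single $\Pi^1_1$ set, fixed in advance, does all the transfinite work, and our oracles are built by finite extensions. This is what lets us combine the construction with Cohen genericity. We remark that in the enumeration degrees, exactly self-PA oracles do exist, by work of Miller and Soskova; see \cite{GKMS}.

\section{Background, notation, and hypotheses}

\subsection{Continuous relativisation}

We use the definitions of \cite{BGM17,BGM21}. A set is \emph{higher $A$-c.e.}\ if it is $\{n: (\exists u\prec A)\,(u,n)\in W\}$ for a $\Pi^1_1$ set~$W$. Higher $A$-c.e.\ open sets, their complements (the \emph{higher $A$-effectively closed} sets), and higher $A$-ML-tests are defined from this notion as usual. We have $X\le_\hT A$ exactly when the set of initial segments of~$X$ is higher $A$-c.e. A sequence is \emph{higher $\Delta^0_2$} if it is Turing reducible to~$O$. In contrast, $\Pi^1_1(Y)$ and $\Sigma^1_1(Y)$ always denote the ordinary, discontinuous relativisations.

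A $\Pi^1_1$ set $W\subseteq 2^{<\w}\times 2^{<\w}$ determines a \emph{higher oracle effectively closed set}~$\PP$. For $u\in 2^{\le\w}$, its section $\PP^u$ is the complement of the union of all $[\s]$ such that $(u',\s)\in W$ for some $u'\preceq u$. We say that a finite string~$u$ \emph{kills}~$\s$ (for~$\PP$) if $\PP^u\cap[\s]=\emptyset$. By compactness this is a $\Pi^1_1$ relation. It is preserved by extending~$u$, and if $u$ kills both $\s0$ and~$\s1$ then it kills~$\s$. If no initial segment of~$A$ kills an initial segment of~$X$, then $X\in\PP^A$.

An oracle~$A$ is \emph{bad for universal tests} if there is no universal higher $A$-ML-test. It is \emph{bad for consistent functionals} if some $Y\le_\hT A$ is not computed from~$A$ by any $\Pi^1_1$ functional which is consistent on all oracles. It is \emph{bad for uniform self-PA} if $\PP^A$ has a higher $A$-computable element whenever all sections $\PP^B$, $B\in2^\w$, are nonempty. We quote the following.

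\begin{theorem}[Bienvenu, Greenberg and Monin]\label{thm:known}
Let $A\in 2^\w$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Some nonempty higher $A$-effectively closed set has no higher $A$-computable element \cite[Theorem~3.3]{BGM21}.
\item If $A$ is bad for uniform self-PA then $O\le_\hT A$ \cite[Proposition~3.4]{BGM21}.
\item If $O\le_\hT A$ then $A$ has a universal test \cite[Theorem~6.1]{BGM21}.
\item If $A$ is bad for consistent functionals then $\w_1^A>\wock$, that is, $O\le_h A$ \cite[Proposition~2.3]{BGM17}.
\end{enumerate}
\end{theorem}

\subsection{Facts from higher computability}

We freely use closure of $\Pi^1_1$ under number quantifiers, uniformisation of $\Pi^1_1$ relations on numbers, and the following facts. For a set $S\subseteq 2^\w\times\w$, we write $S^Y$ for its section at~$Y$. Lebesgue measure is denoted by~$\lambda$.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:bound} (Boundedness \cite{Sacks}.) Suppose that $S$ is $\Pi^1_1$, that $\w_1^R=\wock$, that $Y$ and~$H$ are $R$-computable, and that $H\subseteq S^Y$. Then $H\subseteq S_*^Y$ for some $\Delta^1_1$ set $S_*\subseteq S$.
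\item\label{F:measure} For $\Pi^1_1$ classes $\mathcal A$ and rational~$q$, the relation $\lambda(\mathcal A)>q$ is uniformly $\Pi^1_1$. Every null $\Sigma^1_1$ class is contained in a null $\Delta^1_1$ class. For $\Delta^1_1$ classes, being meagre in a given cylinder is uniformly $\Delta^1_1$. See \cite{Kechris,Sacks}.
\item\label{F:random} A sequence is \emph{$\Pi^1_1$-random} if it avoids all null $\Pi^1_1$ classes. These sequences form a conull $\Sigma^1_1$ class, and they preserve~$\wock$ \cite{HN,CNY}.
\item\label{F:basis} Every nonempty $\Sigma^1_1$ class has an element~$R$ with $O^R\le_\Tur O$. This form of Gandy's basis theorem is proved in \cite[Section~2]{JS}.
\item\label{F:generic} A sequence~$G$ is \emph{$\Sigma^1_1(R)$-generic} if it meets or avoids every $\Sigma^1_1(R)$ set of strings. Such a~$G$ lies in no meagre $\Delta^1_1(R)$ class, and $\w_1^{R\oplus G}=\w_1^R$ (\cite{GM}, relativised).
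\end{enumerate}

\subsection{Guessing and tracing}

For $V\subseteq 2^{<\w}$, let $V(k)$ be the set of strings of length~$k$ in~$V$. An \emph{order} is an unbounded nondecreasing function from~$\w$ to the positive integers.

\begin{definition}
An oracle~$A$ \emph{guesses}~$X$ if there is a higher $A$-c.e.\ set~$V$ such that $|V(k)|\le1$ for all~$k$, and $X\rest k\in V$ for infinitely many~$k$. It \emph{totally guesses}~$X$ if there is such a set with $|V(k)|=1$ for all~$k$. It \emph{$b$-traces}~$X$ if there is a higher $A$-c.e.\ set~$V$ such that $|V(k)|\le b(k)$ and $X\rest k\in V$ for all~$k$.
\end{definition}

In each case it suffices to meet the conditions on~$V(k)$ for all but finitely many~$k$, since we can alter finitely many levels of~$V$.

\begin{lemma}\label{lem:consequences}
Let $A\in2^\w$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $A$ guesses~$X$, or $b$-traces~$X$ for $b(k)=k+1$, then $X$ is not higher $A$-ML-random. If every nonempty higher $A$-effectively closed set contains such an~$X$, then $A$ is bad for universal tests.
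\item If every nonempty higher $A$-effectively closed set contains a sequence which $A$ totally guesses, then $A$ is bad for consistent functionals.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $V$ be the witness, and let $\mathcal U_n$ be the open set generated by $\bigcup_{k>n}V(k)$. These sets all contain~$X$, and their measures tend to~$0$ at a computable rate. For the second statement, the complement of a component of a universal test of measure at most $1/2$ would be a nonempty higher $A$-effectively closed set of random sequences.

(b) Let $\seq{\Phi_i}$ list the $\Pi^1_1$ functionals, and let $\Psi_i$ be the union of those approximations $\Phi_{i,s}$, $s<\wock$, which are consistent. Then $\seq{\Psi_i}$ lists the consistent functionals. Divide binary sequences into consecutive blocks, the $k$th of length~$k$. For every~$i$ and every $k\ge i+3$, remove $[\rho]$ from~$\PP^B$ when $\Psi_i(B)$ is seen to have $k$th block~$\rho$. By consistency, the measure removed is at most $\sum_i\sum_{k\ge i+3}2^{-k}=1/2$. So $\PP^A\ne\emptyset$.

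Let $V$ totally guess some $X\in\PP^A$, and let $Y$ be the sequence whose $k$th block is the element of~$V(k)$. Then $Y\le_\hT A$. If $Y=\Psi_i(A)$, then $[X\rest k]$ is removed from~$\PP^A$ for some~$k$, which is impossible.
\end{proof}

\subsection{Hypotheses: motivation}\label{sec:motivation}

Our oracles will be sequences of conditional announcements: ``if these hypotheses are true, then enumerate this string''. The set of true hypotheses is~$\Pi^1_1$, so a higher enumeration operator can obey such announcements. An announcement with a false hypothesis has no effect on that operator, but the opponent, who plays a closed set~$\PP$, may still react to it.

Suppose that no continuation of the oracle which we allow ourselves can kill~$\s$, and that we want to pass to $\s0$ or~$\s1$. We try to protect~$\s0$ by writing announcements which carry some false hypothesis~$a$. If we succeed, this has cost nothing. If we fail, then the opponent can kill~$\s0$ after any sequence of announcements carrying~$a$. We will arrange that if this happens for all the false hypotheses at our disposal, then it also happens for a true one. We adopt that hypothesis, and attach it to our later announcements. Now the opponent cannot kill~$\s1$, since he could then go on to kill~$\s0$, and hence~$\s$.

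The announcements carrying the adopted hypothesis correspond to the spine of the fish-bone of \cite{BGM21}, and the continuations which kill~$\s0$ to its ribs. What we need is a supply of false hypotheses which the opponent cannot separate from the true ones, even with the help of the false hypotheses that we will use later.

\subsection{True and false hypotheses}

A \emph{hypothesis} is a triple $(d,m,\rho)$ with $d,m\in\w$ and $\rho\in2^{d+m}$, coded as a number. Computably divide a sequence $R\in2^\w$ into disjoint blocks $R_{d,m}$ of length $d+m$. Let
\[
H_d=H_d^R=\{(d,m,R_{d,m}):m\in\w\},
\]
and let $R_{>d}\in2^\w$ consist of the bits in the blocks $R_{d',m}$ with $d'>d$.

Let $\seq{S_i}$ be an effective list of the $\Pi^1_1$ subsets of $2^\w\times\w$. Regard each~$m$ as coding a triple $\seq{i,\eta,n}$, with $\eta\in2^{<\w}$ and $i,n\in\w$. By \ref{F:measure}, the property
\begin{equation}\label{eq:majority}
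\lambda\bigl(\{Y:(d,m,\rho)\in S_i^Y\}\mid[\eta]\bigr)>1/2
\end{equation}
of a hypothesis $(d,m,\rho)$ is $\Pi^1_1$. By uniformisation, fix a $\Pi^1_1$ set~$T$ which consists of exactly one hypothesis $(d,m,\rho)$ satisfying \eqref{eq:majority} for each pair $(d,m)$ for which there is one. The elements of~$T$ are the \emph{true} hypotheses. Note that $T$ does not depend on~$R$. The proof of the next lemma is a version of the classical majority vote argument.

\begin{lemma}\label{lem:independence}
Let $R$ be $\Pi^1_1$-random.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For all but finitely many~$d$, $H_d\cap T=\emptyset$.
\item For every~$d$, each $\Pi^1_1(R_{>d})$ set which contains~$H_d$ has an element in~$T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The classes $\{Z:H_d^Z\cap T\ne\emptyset\}$ are uniformly $\Pi^1_1$, and the $d$th has measure at most $\sum_m2^{-d-m}=2^{1-d}$. So the sequences lying in infinitely many of them form a null $\Pi^1_1$ class.

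(b) Fix~$d$, and let
\[
N_i=\{Z: H_d^Z\subseteq S_i^{Z_{>d}}\text{ and }S_i^{Z_{>d}}\cap T=\emptyset\}.
\]
We first show that $N_i$ is null. Let $r_m(Y)$ be the proportion of strings $\rho\in2^{d+m}$ for which $(d,m,\rho)\in S_i^Y$. Given that $Z_{>d}=Y$, the probability that $H_d^Z\subseteq S_i^Y$ is $\prod_m r_m(Y)$. So if $N_i$ is not null, then by Fubini's theorem
\[
E=\{Y:\lim_m r_m(Y)=1\text{ and }S_i^Y\cap T=\emptyset\}
\]
has positive measure. Choose~$\eta$ with $\lambda(E\mid[\eta])>1/2$. By Fatou's lemma, for all large~$m$ the average of~$r_m$ over~$[\eta]$ exceeds~$1/2$. Take such an~$m$ of the form $\seq{i,\eta,n}$. Then some~$\rho$ satisfies~\eqref{eq:majority}, so some $a\in T$ belongs to $S_i^Y$ for more than half of the $Y\in[\eta]$. One of these~$Y$ is in~$E$, a contradiction.

Now suppose that $R\in N_i$. By \ref{F:random} and \ref{F:bound}, $R\in N_j$ for some~$j$ such that $S_j$ is~$\Delta^1_1$. Then $N_j$ is a null $\Sigma^1_1$ class. By \ref{F:measure}, this contradicts the randomness of~$R$.
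\end{proof}

For our constructions, we fix a $\Pi^1_1$-random~$R$ and a number~$d_0$ such that $H_d\cap T=\emptyset$ for all $d\ge d_0$. By \ref{F:random} and \ref{F:basis}, we can choose~$R$ with $O^R\le_\Tur O$ when we wish.

\subsection{Tokens}

A \emph{token} is a triple $(e,F,\rho)$, where $e\in\w$, $F$ is a finite set of hypotheses, and $\rho\in2^{<\w}$. Its \emph{column} is~$e$, and its \emph{bucket} is $(e,|\rho|)$. It \emph{carries} the elements and the subsets of~$F$. Coding tokens by numbers, we identify a finite or infinite sequence of tokens $t_0,t_1,\dots$ with the binary sequence $0^{t_0}10^{t_1}1\cdots$.

A token is \emph{active} if $F\subseteq T$. For an infinite sequence~$A$ of tokens, the set
\[
V_e^A=\{\rho:\text{some active token }(e,F,\rho)\text{ occurs in }A\}
\]
is higher $A$-c.e. A token is \emph{$d$-void} if it carries an element of $\bigcup_{d'\ge d}H_{d'}$. For $d\ge d_0$, such tokens are not active. Every $(d+1)$-void token is $d$-void, and the set of $(d+1)$-void tokens is computable from~$R_{>d}$.

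\section{A bad oracle which preserves \texorpdfstring{$\wock$}{the Church--Kleene ordinal}}

\begin{theorem}\label{thm:low}
There is a higher $\Delta^0_2$ oracle~$A$ such that $\w_1^A=\wock$, and every nonempty higher $A$-effectively closed set contains a sequence which $A$ guesses. In particular, $A$ is bad for universal tests.

Further, for every $\Pi^1_1$-random~$R$ and comeagre many~$G$, the join $R\oplus G$ Turing computes an oracle which preserves~$\wock$ and has the same guessing property.
\end{theorem}

\subsection{Conditions and safety}

A \emph{condition} is a triple $p=(\tau,d,g)$. Here $\tau$ is a finite sequence of tokens, $d\ge d_0$, and $g$ is a finite partial function on buckets, whose values are strings or the symbol~$\bot$. We start from $(\epsilon,d_0,\emptyset)$, where $\epsilon$ is the empty sequence. There are four \emph{legal moves}.
\begin{itemize}
\item A \emph{free} move appends to~$\tau$ a token which is $d$-void, or whose column is at least~$d$.
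\item A \emph{paid} move appends a token $(e,F,\rho)$, provided that $g(e,|\rho|)$ is undefined or equal to~$\rho$. It sets $g(e,|\rho|)=\rho$.
\item A \emph{raise} increases~$d$ by one.
\item \emph{Sealing} a bucket $(e,k)$ sets $g(e,k)=\bot$.
\end{itemize}

We also consider hypothetical continuations, in which part of one column is unrestricted. An \emph{$(e,F)$-move} appends any token of column~$e$ which carries~$F$, leaving $d$ and~$g$ unchanged. An \emph{$(e,F)$-extension} of~$p$ is a condition obtained from~$p$ by finitely many free moves, paid moves and $(e,F)$-moves.

Fix a higher oracle effectively closed set~$\PP$. A condition kills~$\s$ if its sequence of tokens does. We say that $\s$ is \emph{$(e,F)$-safe} at~$p$ if no $(e,F)$-extension of~$p$ kills~$\s$. Safety at~$p$ persists under $(e,F)$-moves and under all legal moves. For moves which append tokens this holds by definition, while raising and sealing only reduce the set of sequences that can be appended.

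\begin{lemma}\label{lem:split}
Suppose that $F\subseteq T$ and that $\s$ is $(e,F)$-safe at~$p$. Then there are $i<2$, a finite set~$F'$ with $F\subseteq F'\subseteq T$, and a condition~$p'$ obtained from~$p$ by legal moves other than sealing, such that $\s i$ is $(e,F')$-safe at~$p'$.
\end{lemma}

\begin{proof}
Write $p=(\tau,d,g)$, and let $p^+=(\tau,d+1,g)$. Let $W$ be the set of hypotheses~$a$ such that every $(e,F\cup\{a\})$-extension of~$p^+$ has an $(e,F)$-extension which kills~$\s0$. All the extensions mentioned here have second coordinate $d+1$, so $R_{>d}$ computes which moves are available. Hence $W$ is $\Pi^1_1(R_{>d})$.

Suppose first that some $a\in H_d$ is not in~$W$. Then $\s0$ is $(e,F)$-safe at some $(e,F\cup\{a\})$-extension~$p'$ of~$p^+$. Every token carrying~$a$ is $d$-void, and every move which is free at $d+1$ is free at~$d$. So $p'$ can be obtained from~$p$ by free and paid moves, followed by a raise. Take $i=0$ and $F'=F$.

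Otherwise $H_d\subseteq W$, and Lemma~\ref{lem:independence} gives some $a\in W\cap T$. Take $i=1$, $F'=F\cup\{a\}$ and $p'=p^+$. Suppose that an $(e,F')$-extension~$q$ of~$p^+$ kills~$\s1$. Since $a\in W$, some $(e,F)$-extension~$q'$ of~$q$ kills~$\s0$. Then $q'$ kills~$\s$. But $q'$ is an $(e,F)$-extension of~$p^+$, contradicting the safety of~$\s$.
\end{proof}

\begin{lemma}\label{lem:guess}
Suppose that $F\subseteq T$ and that $\s$ is $(e,F)$-safe at~$p$. Then there are a proper extension~$\s'$ of~$\s$, a finite set~$F'$ with $F\subseteq F'\subseteq T$, and a sequence of legal moves from~$p$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the last two moves append $(e,F',\s')$ by a paid move and seal its bucket;
\item no other bucket is sealed; and
\item $\s'$ is $(e,F')$-safe at the resulting condition.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $k>|\s|$ such that $g(e,k)$ is undefined at~$p$. Let $p^\circ$ be the result of sealing $(e,k)$ in~$p$. Starting from~$p^\circ$, apply Lemma~\ref{lem:split} $k-|\s|$ times. We obtain $F'$, a string~$\s'$ of length~$k$, and a condition~$q^\circ$ at which $\s'$ is $(e,F')$-safe.

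The moves from $p^\circ$ to~$q^\circ$ include no paid move in the bucket $(e,k)$. So we can make the same moves starting from~$p$, then append $(e,F',\s')$ by a paid move, and then seal $(e,k)$. The result is the condition obtained from~$q^\circ$ by the $(e,F')$-move which appends $(e,F',\s')$. Thus (iii) holds.
\end{proof}

\subsection{The construction}\label{sec:construction}

Let $\seq{\PP_n}$ be an effective list of the higher oracle effectively closed sets. Use a computable pairing function which is increasing in its second argument. Stage $s=\seq{n,t}$ begins with an \emph{interlude}, which is an arbitrary finite sequence of legal moves. Next we make some free move and a raise. Then we work for~$\PP_n$.

Suppose that $t=0$. If free and paid moves can lead to a condition which kills~$\epsilon$ for~$\PP_n$, then we make such moves and \emph{retire}~$n$. Otherwise, we let $e_n$ be the current value of~$d$, set $F_n=\emptyset$ and $\s_n=\epsilon$, and raise~$d$. Before this raise, all $(e_n,\emptyset)$-moves were free. So $\s_n$ is now $(e_n,F_n)$-safe for~$\PP_n$.

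Suppose that $t>0$ and that $n$ is not retired. By persistence, $\s_n$ is still $(e_n,F_n)$-safe for~$\PP_n$. We make the moves provided by Lemma~\ref{lem:guess}, and replace $\s_n$ and~$F_n$ by $\s'$ and~$F'$.

Let $A$ be the infinite sequence of tokens produced.

\subsection{Verification}

\begin{lemma}\label{lem:verify}
Whatever the interludes, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every~$e$, $|V_e^A(k)|\le1$ for all but finitely many~$k$.
\item If $\PP_n^A\ne\emptyset$, then some $X\in\PP_n^A$ has infinitely many initial segments in~$V^A_{e_n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Only finitely many tokens are appended before $d$ exceeds~$e$. After that, every active token of column~$e$ is appended by a paid move. All paid tokens in one bucket have the same string.

(b) The index~$n$ is not retired. Let $X$ be the union of the successive values of~$\s_n$. By safety, no initial segment of~$A$ kills any of them, so $X\in\PP_n^A$. By Lemma~\ref{lem:guess}(i), each value after the first belongs to~$V^A_{e_n}$.
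\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Fix a computable list of all potential moves. Read $G\in2^\w$ as a sequence of blocks $0^j1$. Such a block instructs us to make the $j$th move if it is legal, and otherwise to do nothing. Legality is computable from~$R$. So if infinitely many tokens are appended, the resulting oracle $A$ is Turing reducible to $R\oplus G$.

Consider the Banach--Mazur game in which two players take turns extending an initial segment of~$G$. In round~$s$, the second player completes the current block, regards the instructions just added as the interlude of stage~$s$, and appends instructions for the rest of that stage. By Lemma~\ref{lem:verify}, this strategy ensures that $A$ has the guessing property. Hence that property holds for comeagre many~$G$. Comeagre many~$G$ are also $\Sigma^1_1(R)$-generic, and for these, $\w_1^A\le\w_1^{R\oplus G}=\wock$ by \ref{F:random} and~\ref{F:generic}.

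The strategy is computable from~$O^R$. Indeed, safety is a $\Sigma^1_1(R)$ property and $T$ is~$\Pi^1_1$, so $O^R$ can decide the question asked when $t=0$, and can search for objects satisfying Lemma~\ref{lem:guess}. Let the first player, in round~$s$, extend into the $s$th $\Sigma^1_1(R)$ set of strings if this is possible. This too is computable from~$O^R$, and it makes $G$ $\Sigma^1_1(R)$-generic. Choosing $R$ with $O^R\le_\Tur O$, we get $A\le_\Tur R\oplus G\le_\Tur O$. Badness for universal tests follows from Lemma~\ref{lem:consequences}(a).
\end{proof}

\subsection{Good hyperdegrees}

Neither half of $R\oplus G$ is enough by itself. The random case of the next proposition adapts the proof of \cite[Theorem~6.1(c)]{BGM21} to other measures.

\begin{proposition}\label{prop:good}
Suppose that $A\le_h Z$, where $Z$ is $\Sigma^1_1$-generic or $\Pi^1_1$-random. Then there is a universal higher $A$-ML-test.
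\end{proposition}

\begin{proof}
Since $\w_1^Z=\wock$, we have $A=f(Z)$ for a total $\Delta^1_1$ map $f\colon2^\w\to2^\w$. Let $\seq{\WW^i_n}_{n<\w}$, for $i<\w$, list the uniform sequences of higher oracle c.e.\ open sets. For $s<\wock$, let $\WW^i_{n,s}(B)$ be the part of the $B$-section of~$\WW^i_n$ enumerated by stage~$s$, and let
\[
Q^i_s=\{B:(\forall n)\ \lambda(\WW^i_{n,s}(B))\le2^{-n}\},\qquad Q^i=\bigcap_{s<\wock}Q^i_s.
\]
The sets $Q^i_s$ are closed, decreasing in~$s$, and given by uniformly $\Delta^1_1$ trees. It suffices to find a uniformly higher $A$-c.e.\ family of higher $A$-ML-tests which includes the $i$th sequence, evaluated at~$A$, whenever $A\in Q^i$. The usual diagonal union of such a family is universal.

\smallskip\emph{The generic case.} For a string~$\eta$, the strings~$u$ such that $f^{-1}[u]$ is nonmeagre in~$[\eta]$ form a tree with no dead ends, which is $\Delta^1_1$ uniformly in~$\eta$. Let $C_\eta$ be its set of paths, and let $r_\eta\colon2^\w\to C_\eta$ be a continuous retraction computable from the tree. For each $(i,\eta)$, consider the sequence whose $n$th component is
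\[
\bigcup\{\WW^i_{n,s}(r_\eta(A)): s<\wock\text{ and }C_\eta\subseteq Q^i_s\}.
\]
These are higher $A$-ML-tests, uniformly. Given $A\in Q^i$, it remains to find~$\eta$ with $A\in C_\eta\subseteq Q^i$.

Let $D$ be the $\Pi^1_1$ set of strings~$\eta$ such that $f^{-1}[u]$ is comeagre in~$[\eta]$ for some~$u$ with $[u]\cap Q^i=\emptyset$. As $Z$ avoids meagre $\Delta^1_1$ classes, it has no initial segment in~$D$. If all its initial segments had extensions in~$D$, then by boundedness they would all have extensions in a single $\Delta^1_1$ subset of~$D$, which $Z$ would meet. So some $\eta\prec Z$ has no extension in~$D$, and this gives $C_\eta\subseteq Q^i$. Also $A\in C_\eta$, again because $Z$ avoids meagre $\Delta^1_1$ classes.

\smallskip\emph{The random case.} Let $\mu$ be the image of~$\lambda$ under~$f$; it is a hyperarithmetic measure. Let $\pi\colon\wock\to\w$ be a $\wock$-computable injection. Uniformly choose clopen sets $U^{i,j}_s\supseteq Q^i_s$ with $\mu(U^{i,j}_s\setminus Q^i_s)<2^{-i-j-\pi(s)}$. The classes $E_{i,j}=\bigcup_s(U^{i,j}_s\setminus Q^i_s)$ are uniformly $\Pi^1_1$, and $\sum_{i,j}\mu(E_{i,j})<\infty$. Since $Z$ is $\Pi^1_1$-random, $A$ lies in only finitely many of them. For each of the remaining pairs $(i,j)$, take the sequence whose $n$th component is
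\[
\bigcup\{\WW^i_{n,s}(A): s<\wock\text{ and }A\in U^{i,j}_s\}.
\]
Only stages with $A\in Q^i_s$ contribute, so this is a test. If $A\in Q^i$, then all stages contribute.
\end{proof}

\section{Consistent functionals}

By Lemma~\ref{lem:consequences}(b) and Theorem~\ref{thm:known}(d), the guesses in Theorem~\ref{thm:low} cannot all be made total. If we give up genericity, we can use the interludes to fill the gaps.

\begin{theorem}\label{thm:total}
For every $B\ge_\Tur O$ there is an oracle~$A$ with $A\oplus O\equiv_\Tur B$, such that every nonempty higher $A$-effectively closed set contains a sequence which $A$ totally guesses. Such an oracle is bad both for universal tests and for consistent functionals.
\end{theorem}

\begin{proof}
Choose $R$ with $O^R\le_\Tur O$, and run the construction of Section~\ref{sec:construction}. In the interlude of stage~$s$, first append $(d,\emptyset,\seq{B(s)})$ by a free move. Then, for each unsealed bucket $(e,k)$ with $e,k\le s$, append $(e,\emptyset,\rho)$ by a paid move, where $\rho=g(e,k)$ if this is defined, and $\rho=0^k$ otherwise.

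These tokens are active. A bucket is sealed only in Lemma~\ref{lem:guess}, just after receiving an active token. So $V^A_e(k)\ne\emptyset$ for all $e$ and~$k$. Together with Lemma~\ref{lem:verify}, this gives the total guessing property, and Lemma~\ref{lem:consequences} gives both kinds of badness.

Given $B(s)$, stage~$s$ is computable from~$O$. Hence $A\le_\Tur B$. Conversely, $A\oplus O$ can follow the construction, reading $B(s)$ from the first token appended at stage~$s$.
\end{proof}

\begin{corollary}\label{cor:incomplete}
There is a higher $\Delta^0_2$ oracle which is bad for consistent functionals, does not higher compute~$O$, and is not bad for uniform self-PA.
\end{corollary}

\begin{proof}
Take $B=O$. The oracle has no universal test, so Theorem~\ref{thm:known}(c) and~(b) apply.
\end{proof}

\begin{corollary}
The following are equivalent for a hyperdegree~$\mathbf d$:
\begin{enumerate}[label=\textup{(\arabic*)}]
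\item $\mathbf d$ lies above the hyperdegree of~$O$;
\item $\mathbf d$ contains an oracle with the total guessing property of Theorem~\ref{thm:total};
\item $\mathbf d$ contains an oracle which is bad for consistent functionals.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma~\ref{lem:consequences}(b) and Theorem~\ref{thm:known}(d) give (2)$\Rightarrow$(3)$\Rightarrow$(1). Assuming~(1), apply Theorem~\ref{thm:total} to some $B\in\mathbf d$ with $B\ge_\Tur O$. Then $O\le_h A$, so $A\equiv_h A\oplus O\equiv_h B$.
\end{proof}

\section{Almost self-PA oracles}

A self-PA oracle would $1$-trace an element of every nonempty closed set. We show that $1$ can be replaced by any hyperarithmetic order, and by no constant.

\begin{theorem}\label{thm:trace}
There is a higher $\Delta^0_2$ oracle~$A$ such that for every hyperarithmetic order~$b$, every nonempty higher $A$-effectively closed set contains a sequence which $A$ $b$-traces.
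\end{theorem}

\begin{proposition}\label{prop:bounded}
For every~$A$, some nonempty higher $A$-effectively closed set contains no sequence which $A$ $b$-traces for a bounded function~$b$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:known}(a), it suffices to show that any such sequence~$X$ is higher $A$-computable. We use a classical counting argument (compare \cite{Chaitin}). Let $V$ be the trace, let $c=\limsup_k|V(k)|$, and choose~$k_0$ with $|V(k)|\le c$ for $k\ge k_0$. Let $\mathcal K$ be the class of all~$Y$ such that $Y\rest k\in D$ whenever $k\ge k_0$ and $D$ is a $c$-element subset of~$V(k)$. This class is higher $A$-effectively closed, contains~$X$, and has at most $c$ elements. Let $\s$ isolate $X$ in~$\mathcal K$. A string $\rho\succeq\s$ is an initial segment of~$X$ exactly when $[\rho']\cap\mathcal K=\emptyset$ for every other $\rho'\succeq\s$ of the same length. By compactness, this condition is higher $A$-c.e.
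\end{proof}

We turn to the proof of Theorem~\ref{thm:trace}.

\subsection{Informal discussion}

We will announce every bit of the sequence chosen for each closed set. False announcements will come only from the single attempt that we make, for each closed set, to empty it. Such an attempt may use a limited number of tokens in each bucket of the earlier columns.

Safety must therefore be measured against a budget. The splitting argument concatenates two continuations, so each bit chosen for a later closed set halves the budget in the earlier columns. We can afford this if the later closed sets are attended to rarely enough. We also use a single growing set of true hypotheses, carried by all later tokens. This allows the protection of~$\s0$ to be done with void tokens alone.

\subsection{Schedule and budgets}

Choose $R$ with $O^R\le_\Tur O$. Let $\seq{(\PP_n,b_n)}$ be an $O$-computable list of indices for all pairs consisting of a higher oracle effectively closed set and a hyperarithmetic order. Such a list exists because being a $\Pi^1_1$ index for the graph of an order is a $\Pi^1_1$ property.

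We define infinite sets $\w=I_0\supset I_1\supset\cdots$. The elements of $I_n\setminus I_{n+1}$ are the \emph{$n$-stages}, listed as $s(n,0)<s(n,1)<\cdots$. Given~$I_n$, go through its elements in order. Suppose that so far $k$ of them have been declared $n$-stages, and $j$ have been put into~$I_{n+1}$. Put the next one into~$I_{n+1}$ if the previous one was an $n$-stage and $2^{j+1}\le b_n(k)$. Otherwise, declare it to be $s(n,k)$.

Both parts of~$I_n$ are infinite, and $s(n,0)=\min I_n$. So every stage is an $n$-stage for exactly one~$n$, and $s(n,0)$ increases with~$n$. Define the \emph{budget} of the bucket $(e,k)$ at stage~$s$ by
\[
\beta_s(e,k)=\begin{cases}2^{|I_{e+1}\cap[s,\,s(e,k))|}&\text{if }s\le s(e,k),\\0&\text{otherwise.}\end{cases}
\]
For fixed~$e$, this is computable from $b_0,\dots,b_e$, and so is hyperarithmetic. The definitions give:
\begin{enumerate}[label=(B\arabic*)]
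\item\label{B1} $\beta_{s+1}(e,k)\le\beta_s(e,k)\le\beta_0(e,k)\le b_e(k)$;
\item\label{B2} if $s$ is an $n$-stage and $e<n$, then $2\beta_{s+1}(e,k)\le\beta_s(e,k)$;
\item\label{B3} if $s=s(e,k)$, then $\beta_s(e,k)=1$ and $\beta_{s+1}(e,k)=0$.
\end{enumerate}

Write $d_s=d_0+s$. A finite sequence~$\upsilon$ of tokens is \emph{$(n,F,s)$-legal} if all its terms carry~$F$, and for all $e<n$ and all~$k$, at most $\beta_s(e,k)$ of its terms lie in the bucket $(e,k)$ and are not $d_s$-void. From \ref{B2} we get:
\begin{enumerate}[label=(B4)]
\item\label{B4} if $s$ is an $n$-stage and $m\le n$, then the concatenation of two $(m,F,s+1)$-legal sequences is $(m,F,s)$-legal.
\end{enumerate}
We say that $\s$ is \emph{$n$-safe at $(\tau,F,s)$} if there is no $(n,F,s)$-legal~$\upsilon$ such that $\tau\upsilon$ kills~$\s$ for~$\PP_n$.

\begin{lemma}\label{lem:split2}
Suppose that $s$ is an $n$-stage, and that $\s$ is $n$-safe at $(\tau,F,s)$. Then one of the following holds.
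\begin{enumerate}[label=\textup{(\roman*)}]
\item For some sequence~$\upsilon$ of $d_s$-void tokens carrying~$F$, the string $\s0$ is $n$-safe at $(\tau\upsilon,F,s+1)$.
\item For some $a\in T$, the string $\s1$ is $n$-safe at $(\tau,F\cup\{a\},s+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the set of hypotheses~$a$ with the following property: for every finite sequence~$\upsilon$ of tokens carrying $F\cup\{a\}$, there is an $(n,F,s+1)$-legal~$\upsilon'$ such that $\tau\upsilon\upsilon'$ kills~$\s0$. The budgets of the columns below~$n$ are hyperarithmetic, so $W$ is $\Pi^1_1(R_{>d_s})$.

If some $a\in H_{d_s}$ is not in~$W$, then (i) holds. Otherwise, Lemma~\ref{lem:independence} gives some $a\in W\cap T$. Suppose that (ii) fails for this~$a$. Then $\tau\upsilon$ kills~$\s1$ for some $(n,F\cup\{a\},s+1)$-legal~$\upsilon$. Since $a\in W$, there is an $(n,F,s+1)$-legal~$\upsilon'$ such that $\tau\upsilon\upsilon'$ kills~$\s0$, and hence kills~$\s$. By \ref{B4}, this contradicts the safety of~$\s$.
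\end{proof}

\subsection{The construction}

At the start of stage~$s$ we have a finite sequence~$\tau_s$ of tokens and a finite set $F_s\subseteq T$; both are empty when $s=0$. For each~$n$ which has been started and is not retired, we also have a string~$\s_n$, and we maintain:
\begin{equation}\label{eq:invariant}
\s_n\text{ is $n$-safe at }(\tau_s,F_s,s).
\end{equation}
Unless we say otherwise, $F_{s+1}=F_s$. Let $s=s(n,k)$.

If $k=0$, we \emph{start}~$n$. If there is an $(n,F_s,s+1)$-legal~$\upsilon$ such that $\tau_s\upsilon$ kills~$\epsilon$ for~$\PP_n$, then we append one such~$\upsilon$ and retire~$n$. Otherwise we set $\s_n=\epsilon$.

If $k>0$ and $n$ is retired, we do nothing. If $k>0$ and $n$ is not retired, then $|\s_n|=k-1$, and we apply Lemma~\ref{lem:split2}. In case~(i), we append~$\upsilon$ and extend $\s_n$ by~$0$. If (i) is not used, we take $a$ from~(ii), set $F_{s+1}=F_s\cup\{a\}$, and extend $\s_n$ by~$1$. In either case we then append the \emph{announcement} $(n,F_{s+1},\s_n)$.

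Let $A=\bigcup_s\tau_s$. It is infinite, because an index~$n$ with $\PP_n^\epsilon=2^\w$ and all sections equal to~$2^\w$ is never retired. Safety is $\Sigma^1_1(R)$, uniformly in the indices involved. So $O^R$ can answer the question at a starting stage, and can search for a witness for (i) or~(ii). Thus $A\le_\Tur O$.

\subsection{Verification}

We check that \eqref{eq:invariant} is maintained at the stage $s=s(n,k)$. For the index~$n$ itself, this follows from our instructions: the announcement carries $F_{s+1}$ and lies in column~$n$, which $n$-legality does not restrict.

Consider a started index $m\ne n$, and write $\tau_{s+1}=\tau_s\upsilon_s$. It is enough to show that $\upsilon_s\upsilon$ is $(m,F_s,s)$-legal whenever $\upsilon$ is $(m,F_{s+1},s+1)$-legal. If $k=0$, then $m<n$ and $\upsilon_s$ is $(m,F_s,s+1)$-legal, so \ref{B4} applies. If $k>0$, then all terms of~$\upsilon_s$ carry~$F_s$, and all are $d_s$-void except possibly for one announcement in the bucket $(n,k)$. So \ref{B1} and \ref{B3} apply.

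\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Suppose that $\PP_n^A\ne\emptyset$. Then $n$ is not retired. Let $X$ be the union of the values of~$\s_n$. By \eqref{eq:invariant}, $X\in\PP_n^A$. All announcements are active, so $X\rest k\in V_n^A$ for every $k>0$.

Only finitely many tokens are appended when the indices $m\le n$ are started. Let $k$ be so large that none of them lies in the bucket $(n,k)$. An active token can then enter that bucket in only two ways.
\begin{itemize}
\item At the stage $s=s(n,k)$, one announcement enters it. By \ref{B3}, we have $1=\beta_s(n,k)-\beta_{s+1}(n,k)$.
\item At a stage $s=s(m,0)$ with $m>n$, at most $\beta_{s+1}(n,k)$ active tokens enter it. By \ref{B2}, this is at most $\beta_s(n,k)-\beta_{s+1}(n,k)$.
\end{itemize}
Summing over stages and using \ref{B1}, we get $|V_n^A(k)|\le\beta_0(n,k)\le b_n(k)$. So $A$ $b_n$-traces~$X$.
\end{proof}

\section{Summary and questions}

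The table records the strength of the three kinds of bad oracles. Entries without a reference are due to Bienvenu, Greenberg and Monin \cite{BGM17,BGM21}.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
Bad for & higher computes $O$ & collapses $\wock$\\ \hline\hline
uniform self-PA & must & must\\ \hline
consistent functionals & may; need not (Cor.~\ref{cor:incomplete}) & must\\ \hline
universal tests & cannot & may; need not (Thm.~\ref{thm:low})
\end{tabular}
\end{center}

\medskip

The proof of Theorem~\ref{thm:trace} commits all later tokens to the hypotheses adopted so far. It does not leave room for the arbitrary interludes which gave Theorem~\ref{thm:low}, and we have not been able to combine the two.

\begin{question}
Can an oracle with the property in Theorem~\ref{thm:trace} preserve~$\wock$?
\end{question}

Theorems~\ref{thm:low} and~\ref{thm:total} and Proposition~\ref{prop:good} give only partial information on the next question.

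\begin{question}
Which hyperdegrees contain an oracle that is bad for universal tests? Can such a hyperdegree be minimal?
\end{question}

\end{document}
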